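# CORNER PERCOLATION, GAMBLER'S RUIN AND A $2\times2$ MATRIX

Claude

*Autonomous unpublished manuscript*

We give a short proof of Pete's theorem on the critical exponents of corner percolation on $\mathbb Z^2$. The cycle through the origin has diameter larger than $n$ with probability of order $n^{-\gamma}$, and a typical cycle of diameter $n$ has expected length of order $n^{\delta}$, where $\gamma=(5-\sqrt{17})/4$ and $\delta=(1+\sqrt{17})/4$. We find the bounding rectangle of the cycle through the origin by a sequence of gambler's ruin games, whose outcomes form a Markov chain with two states. The number $17$ is the discriminant of a $2\times 2$ matrix, and the relation $\gamma+\delta=3/2$ follows from an exact counting identity. Both estimates are obtained up to constant factors.

*Key words and phrases.* Dependent percolation, critical exponents, gambler's ruin, random walk excursions.

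**1. Introduction and results.** *Corner percolation*, a model due to Bálint Tóth, is the following random subgraph $G$ of $\mathbb Z^2$. Let $\xi(i)$ and $\eta(j)$, for $i,j\in\mathbb Z$, be independent fair signs. The vertical edge $\{(i,j),(i,j+1)\}$ belongs to $G$ when $\xi(i)=(-1)^j$, and the horizontal edge $\{(i,j),(i+1,j)\}$ belongs to $G$ when $\eta(j)=(-1)^i$. The law of $G$ is translation invariant, and every vertex meets one vertical and one horizontal edge of $G$. The components of $G$ are called *contours*, and $\mathcal C_o$ denotes the contour through the origin. We give new proofs of the two main results of Pete [9].

**Theorem 1.1.** *Almost surely, all contours are finite cycles, and infinitely many of them surround any given vertex. The diameter of $\mathcal C_o$ has infinite mean.*

We measure diameters in the sup norm; the diameter of a cycle then turns out to be odd. Put $\mathfrak P(n):=\mathbb P(\operatorname{diam}\mathcal C_o>n)$. For odd $n$, choose uniformly one of the cycles of diameter exactly $n$ in an $N\times N$ box. As $N\to\infty$, its shape converges in law (see Section 4) to the *typical cycle of diameter $n$*. Let $\mathfrak L(n)$ be the expected length of that cycle.

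Throughout, $c$ and $C$ are positive absolute constants that may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$.

**Theorem 1.2.** *Let $\gamma=(5-\sqrt{17})/4$ and $\delta=3/2-\gamma=(1+\sqrt{17})/4$. As $n\to\infty$, through odd values in the second estimate,*
$$\mathfrak P(n)\asymp n^{-\gamma}\qquad\text{and}\qquad \mathfrak L(n)\asymp n^{\delta}.$$

This is slightly stronger than the result of [9], which loses powers of $\log n$. The proof there starts from a recursion for expected lengths, obtained by subtracting the smaller cycles from a whole level set. The recursion is turned into a singular ODE of order six, which is analyzed by the Frobenius method. One must then exclude a cancellation of the leading term and apply a Tauberian theorem. This gives $\delta$, and a separate multiscale count gives $\gamma$. We go in the opposite direction: we compute $\gamma$ directly and deduce $\delta$. Apart from elementary probability, we use only the classical generating function for the duration of a gambler's ruin game.

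The closest relative of our method is the algorithm of Dalang and Walsh [3], which explores a bubble of additive Brownian motion by growing a rectangle. Dalang and Mountford [2] analyzed that algorithm through a Markov chain with a continuous state space, and found the exponent for bubbles, which differs from the one for contours. The idea of using the height scale as the time variable comes from the renormalization of Sinai's walk by Le Doussal, Monthus and Fisher [7]. For later work on corner percolation itself, see [8] on biased signs and [4] on its combinatorics, where the configurations are called hitomezashi patterns.

Our starting point is the *height function* of [9], in a different normalization. Define two independent two-sided simple random walks by
$$x_0=0,\quad x_i-x_{i-1}=(-1)^{i+1}\xi(i),\qquad\quad y_0=\tfrac12,\quad y_j-y_{j-1}=(-1)^j\eta(j).$$
Give the face $[i,i+1]\times[j,j+1]$ the label $(i,j)$ and the value $f(i,j):=x_i-y_j$. The *level* of a lattice edge is the average of $f$ over its two faces, an integer. Modulo $2$, the level of $\{(i,j),(i,j+1)\}$ is $i+j-\frac12+\frac12(-1)^i\xi(i)$, which is even exactly when $\xi(i)=(-1)^j$. Horizontal edges behave in the same way. Hence *$G$ consists of the edges of even level*.

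Around a vertex, $f$ takes the values $u-1,u,u+1,u$ in cyclic order, for some $u\in\mathbb Z+\frac12$. So the two edges of $G$ at that vertex have the same level, and each contour has a well-defined even level $k$. The edges of level $k$ are those across which $f-k$ changes sign. When studying one contour, we may replace $x$ by $x-k$ and assume that its level is $0$.

The *frame* of a cycle is the smallest product $I\times J$ of integer intervals that contains the labels of all faces adjacent to the cycle. If $I=[a,a']$ and $J=[b,b']$, then the bounding rectangle of the cycle is $[a+1,a']\times[b+1,b']$. We write
$$W_1:=a'-a,\qquad W_2:=b'-b,\qquad W:=\max(W_1,W_2),$$
so the diameter is $W-1$. The *range* of a piece $x|_I$ of a walk is the real interval $[\min_I x,\max_I x]$. The piece is an *up-excursion* if $x_a=x_{a'}<x_i$ for all $a<i<a'$, with $a'-a\ge2$. A *down-excursion* is defined with the opposite inequality. The *height* of an excursion is the length of its range.

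The following description is Proposition 1.4 of [9]. We prove it in Section 2, by essentially the same argument.

**Proposition 1.3.** *There is a cycle of level $0$ with frame $I\times J$ if and only if one of $x|_I$, $y|_J$ is an up-excursion, the other is a down-excursion, and the range of the down-excursion is the range of the up-excursion shifted up by $\frac12$. This cycle is then unique.*

In particular, $W_1$ and $W_2$ are even. The two excursions have a common height $H$, which we call the *height of the cycle*. We write $H_o$ for the height of $\mathcal C_o$.

Here is the plan. In Section 2 we show that the frame of $\mathcal C_o$ can be found without following the contour, by extending each walk as long as it stays in the range of the other. In Section 3 we schedule these extensions so that only two states occur. This gives the law of $H_o$ and Theorem 1.1. Section 4 relates $\mathcal C_o$ to typical cycles, and Section 5 passes from heights to diameters.

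**2. Contours and their frames.**

PROOF OF PROPOSITION 1.3. Let $\mathcal C$ be a cycle of level $0$ with frame $I\times J=[a,a']\times[b,b']$. The sign of $f$ is constant on the faces adjacent to $\mathcal C$ from the inside, and opposite on those adjacent from the outside. Exchanging the two walks if necessary, assume that $x_i>y_j$ on the inside.

Consider the leftmost and rightmost edges of $\mathcal C$ in an interior row $j$, that is, one with $b<j<b'$. They provide two different $i\in I$ with $x_i<y_j$, and an interior $i$ with $x_i>y_j$. Likewise, each interior column $i$ provides two different $j\in J$ with $y_j>x_i$, and an interior $j$ with $y_j<x_i$.

Let $\underline y=y_{j_0}$ be the minimum of $y$ over the interior of $J$, and let $\overline x=x_{i_0}$ be the maximum of $x$ over the interior of $I$. Then $x_i>\underline y$ for all interior $i$, so the two indices with $x_i<\underline y$ provided by row $j_0$ must be $a$ and $a'$. Since the steps are $\pm1$, we get $x_a=x_{a'}=\underline y-\frac12$. Thus $x|_I$ is an up-excursion with range $[\underline y-\frac12,\overline x]$. Symmetrically, $y|_J$ is a down-excursion with range $[\underline y,\overline x+\frac12]$. We have also shown that $\mathcal C$ contains the edge between the faces $(a,j_0)$ and $(a+1,j_0)$, which gives uniqueness.

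Conversely, suppose that $x|_I$ and $y|_J$ are excursions as just described. Then $f<0$ on the border of $I\times J$, while $f>0$ on the cross formed by the interior faces of row $j_0$ and column $i_0$. The cluster of faces with $f>0$ that contains this cross therefore lies in the interior of $I\times J$ and spans it in both directions. Its outer boundary consists of edges of level $0$, so it is a cycle of $G$ with frame $I\times J$. $\square$

Now normalize $x$ so that $\mathcal C_o$ has level $0$, and start with $I=J=\{-1,0\}$, the labels of the four faces around the origin. Call an end of $I$ *free* if its $x$-value lies in the range of $y|_J$. Call an end of $J$ *free* if its $y$-value lies in the range of $x|_I$. A *move* pushes one free end outward by one step.

LEMMA 2.1. *If a finite sequence of moves leads to a pair $I,J$ with no free end, then $\mathcal C_o$ is a cycle with frame $I\times J$.*

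PROOF. Since no end is free, $f$ has constant sign along each of the four sides of $I\times J$. So no edge of level $0$ passes between two consecutive border faces, and $\mathcal C_o$ cannot escape. It is therefore a cycle, whose frame satisfies $\{-1,0\}^2\subseteq I^*\times J^*\subseteq I\times J$.

By Proposition 1.3, the $x$-values at the ends of $I^*$ lie outside the range of $y|_{J^*}$, and vice versa. Hence, as long as the explored intervals are contained in $I^*$ and $J^*$, an end that has reached an end of $I^*$ or $J^*$ is not free. By induction, no move leaves $I^*\times J^*$. $\square$

**3. A two-state chain and the proof of Theorem 1.1.** We are free to choose the order of the moves, and we group them into runs. In a *run of size $m$*, one end is pushed until its value hits one of two targets, which lie on opposite sides of the starting value at distances $1$ and $m-1$. The run is *short* if it hits the first target and *long* if it hits the second. Every move reveals a fresh fair sign, so a run of size $m$ is long with probability $1/m$, whatever has happened before.

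The exploration proceeds in rounds $h=1,2,\dots$. At the start of round $h$, the two explored ranges both have length $h$ and are offset by $\frac12$. Each range thus has an *inner* extreme, which lies in the other range, and an *outer* extreme, which does not. One walk is designated the *leader*, and it has one end at each of its extremes. The other walk, the *follower*, is in one of two states:

- state $A$: it has one end at each of its extremes;
- state $B$: it has both ends at its outer extreme.

Initially we are in state $A$ with $h=1$, and we let $x$ lead. Round $h$ has two steps. To describe them, reflect and translate the values so that the leader has range $[0,h]$ and the follower has range $[\frac12,h+\frac12]$.

*Step 1: the leader grows.* Run the leader's end from $h$ until it hits $h+1$ or $0$. This run has size $h+1$. If it is short, go to Step 2. If it is long, both ends of the leader are now at its outer extreme, and there are two cases.

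- In state $B$, no end is free, and we stop. By Lemma 2.1, $\mathcal C_o$ is a cycle and $H_o=h$.
- In state $A$, exchange the roles of the two walks. This puts us in state $B$, and we repeat Step 1.

*Step 2: the follower catches up.* The leader now has range $[0,h+1]$, with one end at each extreme. The follower has an end at $h+\frac12$ (if it has two, take the right one). Run this end until it hits $h+\frac32$ or $-\frac12$, a run of size $h+2$. Then, if the follower's other end is not at an extreme of the new range, run it until it is; this run has size $h+1$. There are four possibilities.

| State | First run | The other end | New state |
|---|---|---|---|
| $A$ | short | stays at $\frac12$ | $A$ |
| $A$ | long | runs from $\frac12$ to $-\frac12$ or $h+\frac12$ | $B$ if short, $A$ if long |
| $B$ | short | runs from $h+\frac12$ to $h+\frac32$ or $\frac12$ | $B$ if short, $A$ if long |
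| $B$ | long | stays at $h+\frac12$ | $A$ |

In both steps, an end is pushed only while its value lies in the range of the other walk, so all moves are legal. After Step 2, the position has the required form for round $h+1$, with the walk that grew in Step 1 as the leader.

Index rows and columns by $A,B$. The transition matrices of the two steps are
$$M_h'=\frac h{h+1}\begin{pmatrix}1&\frac1{h+1}\\[2pt]0&1\end{pmatrix},\qquad M_h''=\begin{pmatrix}1-\frac{h}{(h+1)(h+2)}&\frac h{(h+1)(h+2)}\\[4pt] \frac2{h+2}&\frac h{h+2}\end{pmatrix},$$
and the probabilities of stopping in round $h$ form the column vector $r_h:=\big(\frac1{(h+1)^2},\frac1{h+1}\big)^{T}$. The matrix $M_h:=M_h'M_h''$ has positive entries, and
$$(3.1)\qquad M_h=\mathrm{Id}+\frac Qh+O(h^{-2}),\qquad Q:=\begin{pmatrix}-2&2\\2&-3\end{pmatrix}.$$

PROPOSITION 3.1. *The exploration stops almost surely, and $\mathbb P(H_o=h)\sim c\,h^{-1-2\gamma}$ as $h\to\infty$.*

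PROOF. The characteristic polynomial of $Q$ is $\lambda^2+5\lambda+2$. Its roots are $-\theta$ and $-\theta'$, where
$$\theta=\frac{5-\sqrt{17}}2=2\gamma,\qquad \theta'=\frac{5+\sqrt{17}}2.$$
The eigenvector $v=(2,2-\theta)^T$ for $-\theta$ has positive entries. Let $v'$ be an eigenvector for $-\theta'$. It is orthogonal to $v$, since $Q$ is symmetric.

The row vector $u_h:=(1,0)M_1\cdots M_{h-1}$ lists the probabilities of starting round $h$ in states $A$ and $B$. Since $u_h\geq0$ and $v>0$, (3.1) gives
$$u_{h+1}v=\big(1-\theta/h+O(h^{-2})\big)\,u_hv .$$
All the $u_hv$ are positive, so $h^\theta u_hv$ converges to a positive limit. In particular $u_h\to0$, and the exploration stops almost surely.

Next, (3.1) gives $u_{h+1}v'=(1-\theta'/h)\,u_hv'+O(h^{-2-\theta})$. As $\theta'>1+\theta$, induction yields $u_hv'=O(h^{-1-\theta})$. Thus $h^\theta u_h$ converges to a positive multiple of $v^T$. Finally, $\mathbb P(H_o=h)=u_hr_h$ and $hr_h\to(0,1)^T$. $\square$

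Since $u_hr_h>0$ for every $h$, we also have $\mathbb P(H_o=h)\asymp h^{-1-2\gamma}$ for all $h\ge1$.

PROOF OF THEOREM 1.1. Proposition 3.1 and translation invariance show that all contours are finite almost surely. Since $\operatorname{diam}\mathcal C_o\ge 2H_o-1$ and $2\gamma<1$, the mean diameter is infinite.

Let $N_i$ be the number of cycles surrounding the face $(i,0)$. For each even $k$ between $f(0,0)$ and $f(i,0)$, the straight path between these two faces crosses an odd number of edges of level $k$. Some cycle of level $k$ therefore surrounds exactly one of them. Hence $N_0+N_i\ge(|x_i-x_0|-1)/2$, and for fixed $K$,
$$\mathbb P(N_0\le K,\ N_i\le K)\to0\qquad\text{as }i\to\infty.$$
The events $\{N_i\le K\}$ have a common probability $p$. Taking $\ell$ of them with widely spaced indices, we get $\ell p\le1$ for every $\ell$, so $p=0$. Thus $N_0=\infty$ almost surely. All the cycles counted by $N_0$, except possibly $\mathcal C_o$, surround the origin. $\square$

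**4. How long is a typical cycle?** A *shape* is a lattice cycle modulo translations. For a shape $s$, let $\rho(s)$ be the probability that a given translate of $s$ is a contour. The height is a function of the shape, because a cycle determines the increments of $x|_I$, and translating it can only reverse all their signs.

Two translates of $s$ with disjoint projections on both axes are contours independently of each other. So the number of cycles of shape $s$ in an $N\times N$ box has mean $(\rho(s)+o(1))N^2$ and variance $O_s(N^3)$. There are finitely many shapes of diameter $n$. It follows that the typical cycle of diameter $n$ exists, and that its law is $\rho(\,\cdot\mid\operatorname{diam}=n)$.

A shape of length $|s|$ has exactly $|s|$ translates through the origin. Therefore $\mathbb P(\mathcal C_o\text{ has shape }s)=|s|\,\rho(s)$, and
$$(4.1)\qquad \mathfrak L(n)=\frac{\mathbb P(\operatorname{diam}\mathcal C_o=n)}{\rho(\operatorname{diam}=n)}.$$

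To compute $\rho$, consider the translates whose frame has the form $[0,a']\times[0,b']$, and return to the normalization $x_0=0$, $y_0=\frac12$. A walk begins with an up-excursion of height $h$ with probability $\frac12\cdot\frac1h\cdot\frac1{h+1}$, and the same holds for a down-excursion. If $x$ goes up and $y$ goes down, both with height $h$, the condition of Proposition 1.3 holds for $x-k$ exactly when $k=h$. If $x$ goes down and $y$ goes up, it holds exactly when $k=-h-1$. Precisely one of these two levels is even, so
$$(4.2)\qquad \rho(H=h)=\frac1{4h^2(h+1)^2}.$$
Moreover, under $\rho(\,\cdot\mid H=h)$, the cycle is given by two independent excursions of height $h$. This is the *typical cycle of height $h$* of [9]. By the argument for (4.1), its expected length is
$$(4.3)\qquad L(h)=4h^2(h+1)^2\,\mathbb P(H_o=h)\sim c\,h^{3-2\gamma}=c\,h^{2\delta}.$$
This is the asymptotic formula for which [9] uses the differential equation.

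**5. From heights to diameters.** It remains to estimate the numerator and the denominator of (4.1). Since the diameter is prescribed exactly, we need a local estimate. It will come from a geometric random variable hidden in each of $W_1$ and $W_2$.

Let $\sigma_m$ and $\tau_m$ be the durations of a run of size $m\geq 2$, conditioned to be short and long, respectively. Put $\tau_1:=0$ and $g(t):=t/\sin t$. The classical formula for the duration of a gambler's ruin game ([5], Sections XIV.4–5) says that, for $0<\varphi<\pi/m$ and $z=1/\cos\varphi$,
$$(5.1)\qquad \mathbb E z^{\sigma_m}=\frac{g(m\varphi)}{g((m-1)\varphi)},\qquad \mathbb Ez^{\tau_m}=\frac{g(m\varphi)}{g(\varphi)}.$$
We use three consequences. Say that a random variable *contains* $Z$ if it is distributed as $Z$ plus an independent nonnegative remainder.

(a) By (5.1), $\tau_m$ is distributed as the independent sum $\tau_{m-1}+\sigma_m$. So it contains $\sigma_m$, and it is distributed as the independent sum $\sigma_2+\dots+\sigma_m$. Here $\sigma_2=1$.

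(b) The factorization $\sin m\varphi/\sin\varphi=\prod_{j=1}^{m-1}2\big(\cos\varphi-\cos\frac{\pi j}m\big)$ gives
$$\mathbb Ez^{\tau_m}=z^{m-1}\prod_{1\le j<m/2}\frac{\sin^2(\pi j/m)}{1-z^2\cos^2(\pi j/m)}.$$
So $\tau_m$ contains $2\Gamma$, where $\Gamma$ is geometric with $\mathbb P(\Gamma\ge k)=\cos^{2k}(\pi/m)$ for $k\geq 1$. (Such decompositions of passage times are classical; see [6].)

(c) Take $\varphi=1/(h+1)$, so that $z\ge e^{c/h^2}$. Since $(\log g)'(t)=O(t)$ on $[0,1]$, we have, uniformly in $m\le h+1$,
$$\mathbb Ez^{\sigma_m}=1+O(m/h^2),\qquad \mathbb Ez^{\tau_m}=1+O(m^2/h^2).$$

LEMMA 5.1. *Let $\mu_h$ be either the law of $\mathcal C_o$ given $H_o=h$, or the law $\rho(\,\cdot\mid H=h)$. Put $q:=\cos^2\frac{\pi}{h+1}$.*

(i) *We have $\mu_h(W\ge n)\le Ce^{-cn/h^2}$ for all $n\geq 0$.*

(ii) *Under $\mu_h$, the pair $(W_1,W_2)$ is distributed as $(2\Gamma_1+R_1,\,2\Gamma_2+R_2)$. Here $\Gamma_1$, $\Gamma_2$ and $(R_1,R_2)$ are independent, $R_1,R_2\ge0$, and $\Gamma_1,\Gamma_2$ are geometric with $\mathbb P(\Gamma_i\ge k)=q^k$.*

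PROOF. Take $z$ as in (c). By Markov's inequality, (i) follows once $z^{W_1+W_2}$ is shown to have bounded mean.

Under $\rho(\,\cdot\mid H=h)$, the variables $W_1,W_2$ are independent durations of excursions of height $h$. Splitting an excursion after its first step and at its first visit to height $h$, we see that each is distributed as the independent sum $1+\tau_h+\tau_{h+1}$. So (i) and (ii) follow from (c) and (b).

Now consider $\mathcal C_o$. Each $W_i$ equals $1$ plus the total duration of the runs of the corresponding walk. Condition on the initial position and on the list of short and long outcomes. This determines the size of each run and the walk that makes it. By the strong Markov property, the durations are then independent, each distributed as the appropriate $\sigma_m$ or $\tau_m$.

For (i), note that on $\{H_o=h\}$ all runs have size at most $h+1$. Give each run the weight $z^{\text{duration}}$. By (c), this changes the probabilities $1-1/m$ and $1/m$ of its two outcomes by $O(1/h)$. A round has at most four runs, so
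$$\mathbb E\big[z^{W_1+W_2-2};\,H_o=h\big]=(1,0)\,\widetilde M_1\cdots\widetilde M_{h-1}\,\tilde r_h,$$
with nonnegative matrices $\widetilde M_k=M_k+O(1/h)$ and a vector $\tilde r_h=r_h+O(1/h)$. Entrywise, we have $\tilde r_h\le (C/h)\,v$ and, by (3.1),
$$\widetilde M_kv\le\exp\Big(-\frac{2\gamma} k+\frac C{k^2}+\frac Ch\Big)\,v.$$
The expectation is therefore at most $Ch^{-1-2\gamma}\le C\,\mathbb P(H_o=h)$, as required.

For (ii), observe that on $\{H_o=h\}$ each walk makes a run of every size $3,\dots,h+1$. Indeed, for $2\le k\le h$, the leader at the start of round $k$ makes a run of size $k+1$ in Step 1, and the other walk made one in Step 2 of round $k-1$. By (a), the duration of a run of size $m$ contains $\sigma_m$ whatever its outcome, and the initial width $1$ serves as $\sigma_2$. So, under our conditioning, $W_1$ and $W_2$ are independent and each contains $\tau_{h+1}$. By (b), each contains $2\Gamma$ with parameter $q$. Since $q$ depends only on $h$, averaging over the conditioning gives (ii). $\square$

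LEMMA 5.2. *Let $\mu_h$ be as in Lemma 5.1, and let $w_h\asymp h^{-\beta}$ for a fixed $\beta>0$. As $n\to\infty$ through even values,*
$$\sum_{h\geq1}w_h\,\mu_h(W=n)\asymp n^{-(\beta+1)/2},$$
*with constants that may depend on $\beta$.*

PROOF. Note that $1-q\asymp h^{-2}$, and that $\mathbb P(\Gamma_i=k)\le(1-q)\,\mathbb P(\Gamma_i\ge k)$ for every integer $k$. Conditioning on $R_i$, we get $\mu_h(W_i=n)\le(1-q)\,\mu_h(W_i\ge n)$. By Lemma 5.1(i),
$$\mu_h(W=n)\le Ch^{-2}e^{-cn/h^2}.$$
The upper bound follows, since $\sum_h h^{-\beta-2}e^{-cn/h^2}=O(n^{-(\beta+1)/2})$.

For the lower bound, use Lemma 5.1(i) to choose $K$ with $\mu_h(W\le Kh^2)\ge\frac12$ for all $h$. The event $\{R_1\le n,\ W_2\le n\}$ includes $\{W\le n\}$ and does not involve $\Gamma_1$. On this event, $(n-R_1)/2$ is an integer in $[0,n/2]$, and if $\Gamma_1$ takes this value, then $W=n$. Hence, for $h\ge2$ and $Kh^2\le n\le4Kh^2$,
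$$\mu_h(W=n)\ge\tfrac12(1-q)\,q^{n/2}\ge c\,h^{-2}.$$
For large $n$, the number of such $h$ is of order $\sqrt n$, and each contributes at least a constant times $n^{-(\beta+2)/2}$ to the sum. $\square$

PROOF OF THEOREM 1.2. Apply Lemma 5.2 twice. For $\mathcal C_o$, take $w_h=\mathbb P(H_o=h)$, so that $\beta=1+2\gamma$ by Proposition 3.1. For $\rho$, take $w_h=\rho(H=h)$, so that $\beta=4$ by (4.2). Since the diameter is $W-1$, we obtain, for large odd $n$,
$$\mathbb P(\operatorname{diam}\mathcal C_o=n)\asymp n^{-1-\gamma},\qquad \rho(\operatorname{diam}=n)\asymp n^{-5/2}.$$
Summing the first estimate gives $\mathfrak P(n)\asymp n^{-\gamma}$. Dividing the first by the second, (4.1) gives $\mathfrak L(n)\asymp n^{3/2-\gamma}=n^\delta$. $\square$

**6. Concluding remarks and open problems.**

*Exact values.* The identity $\mathbb P(H_o=h)=u_hr_h$ holds for every $h$. For $h=1,2,3$ it gives the probabilities $\frac14$, $\frac{13}{108}$ and $\frac2{27}$. By (4.3), the corresponding expected lengths are $L(1)=4$, $L(2)=\frac{52}3$ and $L(3)=\frac{128}3$.

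*Other norms.* The estimate for $\mathfrak P(n)$ holds for the diameter in any norm. The estimate for $\mathfrak L(n)$ carries over if one samples among the cycles with diameter in $[n,Kn]$, for a suitable constant $K$ depending on the norm. Both statements follow by summing the two local estimates above.

*Second moments and the scaling limit.* Pete [9] conjectured that the length of a typical cycle of height $h$ has second moment $O(L(h)^2)$. He also suggested that $\delta$ is the Hausdorff dimension of the Jordan curve found by Dalang and Mountford [1] in the level sets of additive Brownian motion. We have not addressed these questions. Can the exploration of Section 3 be run from two vertices at once, so as to estimate the probability that they lie on the same cycle?
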